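\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}

\title{On the dimension of causal triangulations\\ coupled to massless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional causal triangulations weighted by the partition function of massless free fields. For a supersymmetric scalar multiplet with twisted fermions we prove that every non-zero twist destroys the two-dimensional phase: the Hausdorff and spectral dimensions both equal $1$. The effective central charge can be arbitrarily small, so this model has no $c=1$ barrier. When the time extent is fixed, a large volume $N$ condenses into a single droplet of duration proportional to $N^{1/3}$ with a $\cos^2$ profile. This is the geometry that simulations find for $c>1$. For ordinary scalar fields we prove the collapse to one dimension when $c\ge4$.
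\end{abstract}

\section{Introduction}

Causal dynamical triangulations (CDT) regularize the gravitational path integral by a sum over triangulations built from successive spatial slices \cite{AL98,AL26}. In two dimensions and without matter their large scale geometry is known. It is usually described by the Hausdorff dimension $d_h$ and the spectral dimension $d_s$. For an infinite rooted graph these are defined by
\begin{equation}\label{dims}
|B_R|=R^{d_h+o(1)}\quad(R\to\infty),\qquad
\sum_{t\ge0}(1-x)^{t/2}p(t)=x^{d_s/2-1+o(1)}\quad(x\to0),
\end{equation}
where $|B_R|$ counts the edges within distance $R$ of the root and $p(t)$ is the return probability of simple random walk. Durhuus, Jonsson and Wheater \cite{DJW} constructed the infinite volume limit and proved $d_h=2$ and $d_s\le2$. Curien, Hutchcroft and Nachmias \cite{CHN} then proved $d_s=2$.

A theory of gravity must also accommodate matter, and here our knowledge is mostly numerical. One critical Ising model, of central charge $c=\frac12$, appears to leave the geometry unchanged \cite{AAL99}. Eight Ising models \cite{AAL00} or several massless scalar fields \cite{AGJZ12} change it completely. Most slices shrink to a thin stalk, and the volume $N$ collects in a droplet of duration $N^{1/3}$ with a $\cos^2$ profile. The change is believed to occur at $c=1$, in analogy with the barrier of Euclidean gravity \cite{AGJZ15}. The droplet has been explained in a phenomenological model for the slice lengths \cite{BBW}. Rigorous work has dealt with Ising spins on a quenched triangulation \cite{KY}, bounds on the annealed critical line \cite{HSYZ,NT}, and certain loop models \cite{DPRU}. We know of no earlier proof that massless matter changes the geometry.

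There is a simple continuum argument for a threshold. The length $L$ of a slice evolves with the Hamiltonian $-L\partial_L^2$. Conformal matter adds the Casimir energy $-\pi c\sigma/(6L)$, where $\sigma$ is its speed of propagation in lattice units. By Hardy's inequality the sum is non-negative as long as $\pi c\sigma/6\le\frac14$. Matter of small central charge should therefore be harmless.

We show that this conclusion is false. Our main example is a complex massless scalar together with its fermionic partner, the latter being periodic in space up to a phase $e^{i\theta}$. For $\theta=0$ the two determinants cancel and we recover pure gravity. For $\theta\ne0$ their local contributions still cancel. What remains on a flat cylinder is a Casimir energy with effective central charge
\[
c_{\rm eff}=12\,\frac{\theta}{2\pi}\Bigl(1-\frac{\theta}{2\pi}\Bigr).
\]
We prove that $d_h=d_s=1$ for every $0<\theta\le\pi$. We also derive the droplet, with its exponent and its profile, from the sum over triangulations. For ordinary scalar fields we obtain $d_h=d_s=1$ when $c\ge4$. We do not settle the range $0<c<4$ for these fields, and we prove the droplet only for the twisted multiplet.

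The continuum argument fails because there is no finite $\sigma$. On a random cylinder whose height and circumference are both of order $m$, the conductance around the cylinder diverges with $m$. This is an electrical counterpart of the observation in \cite{CHN} that horizontal distances are $o(m)$. It allows an arbitrarily weak Casimir force to win at a sufficiently large scale.

Section~\ref{sec:ens} defines the ensembles, states the two theorems and decomposes a triangulation into independent pieces. Section~\ref{sec:cas} contains lower and upper bounds on the Casimir weight. The dimensions are computed in Section~\ref{sec:dim} and the droplet is analysed in Section~\ref{sec:drop}. We end with some open questions.

\section{Ensembles of random graphs}\label{sec:ens}

Constants $C$ may change from line to line. For a function $f$ on the vertices of a graph, $\cE(f)$ is the sum over edges of its squared increments. For a flow $j$ we put $\cE(j)=\sum_e j_e^2$, and the divergence of $j$ is its net outflow.

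\subsection{Causal triangulations and trees}\label{sec:trees}

Consider the generations $0,\dots,H$ of a plane forest, all assumed non-empty. Generation $t$ has $L_t$ vertices $v_{t,1},\dots,v_{t,L_t}$, and $v_{t,i}$ has $k_{t,i}$ children. Add a vertex $v_{t,0}$ to each generation. The \emph{cut graph} $\hat G$ has the space-like edges $v_{t,i-1}v_{t,i}$, the time-like edges $v_{t,0}v_{t+1,0}$, and the time-like edges
\begin{equation}\label{edges}
v_{t,i}\,v_{t+1,i'}\qquad\text{for } i\ge1,\quad k_{t,1}+\dots+k_{t,i-1}\le i'\le k_{t,1}+\dots+k_{t,i}.
\end{equation}
Its left side $(v_{t,0})_t$ and right side $(v_{t,L_t})_t$ are paths. Gluing them together gives a causal triangulation $G$ of the cylinder, whose slices $S_t$ are cycles of length $L_t$. As in \cite{DJW}, loops and multiple edges are allowed. The part of $G$ between $S_t$ and $S_{t+1}$ is called a strip.

Let $\cC_H$ be the set of these triangulations with $L_0=L_H=1$, and let $\cC=\bigcup_{H\ge1}\cC_H$. Apart from the convention at the two ends, this is the ensemble of \cite{DJW}. The volume of $G\in\cC_H$ is $V=L_1+\dots+L_H$, which is half the number of triangles. Under the \emph{Galton--Watson law}, the $k_{t,i}$ are independent and equal $k$ with probability $2^{-k-1}$. Starting from one root, a given $G\in\cC_H$ then has probability $4^{-V}$.

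The graph $\hat G$ can also be built along a walk $(X_i)$ on $\Z$ with steps $\pm1$, as in \cite{DGK}. At time $i$ we have a \emph{seam} $\gamma_i$, which is a path with one vertex $\gamma_i(t)$ at each height $t\in\Z$. A downward step leaves the seam unchanged. An upward step to $t$ creates a new vertex, joins it to $\gamma_i(t-1)$, $\gamma_i(t)$ and $\gamma_i(t+1)$, and substitutes it for $\gamma_i(t)$. If $X$ is the contour walk of the forest, starting and ending at $-1$, then the part between heights $0$ and $H$ is $\hat G$. The first and last seams are its two sides. Under the Galton--Watson law, $X$ is a concatenation of independent upward excursions of simple random walk from $-1$.

\subsection{Matter fields}

Let $\tau(G)$ be the number of spanning trees of $G$. Consider $c$ real fields with action $\frac12\cE(\phi)$, pinned at $S_0$. Integrating them out gives the weight $\tau(G)^{-c/2}$, up to a constant factor per vertex. We allow any real $c>0$.

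To define the twisted multiplet, let $\omega_e$ be the increment along the oriented edge $e$ of the indicator function of the right side of $\hat G$. The sum of $\omega$ along a closed path in $G$ is its winding number. For $\zeta\neq0$, and functions vanishing on $S_0\cup S_H$, set
\[
(\Delta(\zeta)\varphi)(x)=\sum_{e:\,x\to x'}\bigl(\varphi(x)-\zeta^{\omega_e}\varphi(x')\bigr),\qquad x\notin S_0\cup S_H .
\]
Write $\Delta_\theta=\Delta(e^{i\theta})$. The weight of the multiplet is
\begin{equation}\label{wdef}
w_\theta(G)=\frac{\det\Delta_\theta}{\det\Delta_0}.
\end{equation}
Throughout, $\theta\in(0,\pi]$ is fixed and $y=2-2\cos\theta$.

We need two standard expansions. By the theorem of Forman \cite{Forman}, in the form with Dirichlet boundary given by Kenyon \cite{Kenyon},
\begin{equation}\label{forman}
\det\Delta(\zeta)=Q(2-\zeta-\zeta^{-1}),
\end{equation}
where $Q$ is a polynomial with non-negative coefficients. Its $k$-th coefficient counts the spanning subgraphs with $k$ components containing one cycle each, this cycle being non-contractible, and with all other components trees containing one boundary vertex each. Expanding the logarithm of \eqref{wdef} gives
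\begin{equation}\label{loops}
\log w_\theta(G)=\sum_{\ell}\frac{p(\ell)}{|\ell|}\bigl(1-\cos\theta\omega(\ell)\bigr).
\end{equation}
The sum is over rooted closed walks $\ell$ avoiding $S_0\cup S_H$. Here $|\ell|$ is the length, $\omega(\ell)$ the winding number and $p(\ell)$ the probability under simple random walk.

Our results are the following.

\begin{theorem}\label{thm:dim}
Let $w=w_\theta$ with $0<\theta\le\pi$, or let $w=\tau^{-c/2}$ with $c\ge4$. Choose $G\in\cC$ of volume $N$ with probability proportional to $w(G)$. As $N\to\infty$, the ratio $H/N$ converges in probability to a positive constant. Moreover $G$ converges locally around $S_0$ to an infinite causal triangulation for which, almost surely,
\[
d_h=d_s=1.
\]
\end{theorem}

\begin{theorem}\label{thm:drop}
For every $0<\theta\le\pi$ there is $\mu>0$ with the following property. Let $N\to\infty$ with $T/N^{1/3}\to\infty$ and $T/N\to0$. Choose $G\in\cC_T$ of volume $N$ with probability proportional to $w_\theta(G)$. Let $t_0$ be the first $t$ with $L_1+\dots+L_t\ge N/2$, and let $W=(2\pi^2N/\mu)^{1/3}$. Then, weakly in probability,
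\[
\frac1N\sum_{t=1}^T L_t\,\delta_{(t-t_0)/W}\ \longrightarrow\ 2\cos^2(\pi x)\,\mathbf 1_{\{|x|\le1/2\}}\,dx .
\]
\end{theorem}

\subsection{Decomposition into pieces}

Elements of $\cC$ can be concatenated by identifying the last slice of one with the first slice of the next. Under this operation $V$ and $H$ add and $\tau$ multiplies. We call the factors \emph{pieces} and give them weights $u$ as follows.

For scalar fields, $u(G)=\tau(G)^{-c/2}$ if no interior slice has length one, and $u(G)=0$ otherwise.

For the multiplet, an interior slice of length one is a loop, which contributes $y$ to a diagonal entry of $\Delta_\theta$. Let $\Delta^\circ_\theta$ be the matrix without these contributions, and put $u(G)=y\det\Delta^\circ_\theta/\tau(G)$. Let $R(G)$ be the effective resistance between $S_0$ and $S_H$, so that $\det\Delta_0=\tau R$. By \eqref{forman}, applied with and without the loops,
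\begin{equation}\label{ubounds}
yR\le u\le yR\,w_\theta,\qquad \frac1{L_1+1}\le R\le H .
\end{equation}

In both models
\begin{equation}\label{renewal}
\sum_{k\ge1}\ \sum_{G_1\cdots G_k=G}\ \prod_{i=1}^k u(G_i)=
\begin{cases}\tau(G)^{-c/2}&\text{for scalar fields,}\\ yR(G)\,w_\theta(G)&\text{for the multiplet.}\end{cases}
\end{equation}
The second line follows by expanding $\det\Delta_\theta$ in the diagonal loop terms. We write
\[
I(g,z)=\sum_{G\in\cC}u(G)\,g^Vz^H .
\]

Call a strip $M$-\emph{short} if both of its slices have length at most $M$, and let $s_M(G)$ be the number of such strips. The next lemma adapts the idea of Kesten's pattern theorem \cite{Kesten}.

\begin{lemma}\label{lem:split}
For each $M$ there is $\eta>0$ such that the following holds in both models. To every $G$ with $u(G)>0$ and every set $A$ of $M$-short strips of $G$ one can associate a sequence of $|A|+1$ pieces, of total volume $V+|A|$ and total height $H+|A|$. For each sequence $(G_i)$,
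\[
\sum_{(G,A)\mapsto(G_i)}\eta^{|A|}u(G)\le\prod_i u(G_i).
\]
In particular
\begin{equation}\label{pattern}
\sum_G u(G)\,g^Vz^H(1+\eta gz)^{s_M(G)}\le\sum_{k\ge1}I(g,z)^k .
\end{equation}
\end{lemma}

\begin{proof}
If the strip between $S_t$ and $S_{t+1}$ belongs to $A$, insert a generation with one vertex. This vertex is a child of $v_{t,1}$ and is the parent of all of $S_{t+1}$. Cut at the new vertices. For scalar fields the resulting pieces again have no interior slice of length one. A given sequence arises from at most $4^{M|A|}$ pairs. It therefore suffices to show that each insertion decreases the weight by at most a bounded factor.

Let $B,D,D'$ be non-negative forms, with $D$ and $D'$ depending on the same $2M$ coordinates. If $D\le CD'$ with $C\ge1$, then
\[
\det(B+D)\le C^{2M}\det(B+D'),
\]
as one sees by taking the Schur complement onto those coordinates. The coordinates we use are those of $S_t\cup S_{t+1}$.

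Eliminating the new vertex from the Laplacian gives a pivot at most $2M+2$, and a bounded form on $S_t\cup S_{t+1}$ that vanishes on constants. The old time-like edges connect $S_t\cup S_{t+1}$, so this form is at most a constant times theirs. Hence $\tau$ grows by at most a bounded factor.

In the twisted determinant the new vertex carries a Dirichlet condition. The new edges give a form which is at least $\sum_{x\in S_t\cup S_{t+1}}|\varphi(x)|^2$, and this dominates a constant times the form of the old edges. Hence $\det\Delta^\circ_\theta$ decreases by at most a bounded factor.
\end{proof}

\section{The Casimir weight}\label{sec:cas}

The main result of this section is that the partition function at the critical fugacity $\frac14$ of pure gravity grows exponentially with the height.

\begin{proposition}\label{prop:growth}
There are an integer $m$ and a constant $a>0$ such that, for all $k\ge1$,
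\[
\sum_{G\in\cC_{km+2},\ L_1=m}4^{-V}w_\theta(G)\ge a\,2^k .
\]
\end{proposition}

\subsection{A lower bound in terms of flows}

In the next lemma the boundary slices may have any length.

\begin{lemma}\label{lem:picone}
Let $f:G\to[0,1]$ vanish on $S_0\cup S_H$. Let $j$ be a divergence-free flow with $\sum_ej_e\omega_e=1$, supported on edges at both ends of which $f=1$. Put $y_*=4\sinh^2\bigl(\frac12\sqrt{\cE(f)\cE(j)}\bigr)$. If $y_*\le y$, then $w_\theta(G)\ge1+y/y_*$.
\end{lemma}

\begin{proof}
Write $\Delta(e^s)=D(1-P_s)$, where $D$ is the diagonal matrix of degrees and $P_s$ has non-negative entries. Suppose that $\det\Delta(e^{s'})\ne0$ for $0\le s'\le s$. The spectral radius of $P_{s'}$ is an eigenvalue, is continuous in $s'$, and is less than one at $s'=0$. It is therefore less than one at $s$. So $h=\sum_nP_s^n\mathbf 1$ is positive and satisfies $\Delta(e^s)h\ge0$.

For an edge $e:x\to x'$ between interior vertices put $a_e=s\omega_e+\log h(x')-\log h(x)$. In the non-negative sum $\sum_xf(x)^2h(x)^{-1}(\Delta(e^s)h)(x)$, this edge contributes
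\[
f(x)^2(1-e^{a_e})+f(x')^2(1-e^{-a_e})\le(f(x)-f(x'))^2-a_e^2\,\mathbf 1_{\{f(x)=f(x')=1\}} .
\]
An edge from $x$ to the boundary contributes $f(x)^2$. Thus the sum of $a_e^2$ over the support of $j$ is at most $\cE(f)$. Since $j$ is divergence-free,
\[
s=\sum_ej_ea_e\le\sqrt{\cE(j)\cE(f)} .
\]

It follows from \eqref{forman} that $Q(-y_1)=0$ for some $0<y_1\le y_*$. The coefficients of $Q$ are non-negative, so $Q(y_1)-Q(0)\ge Q(0)$. For $y\ge y_1$ we get $Q(y)-Q(0)\ge(y/y_1)\,Q(0)$.
\end{proof}

\subsection{Circulations of small energy}

The obvious circulation runs along the slices. On a cylinder with height and circumference of order $m$, its energy is of order one. We now construct a much better one.

For a finitely supported $q:\Z\to\mathbb R$ with $\sum q=0$, and for $k\in\Z$, let
\[
\hat q_k(\xi)=\sum_tq(t)e^{i(t-k-1/2)\xi},\qquad 0<\xi<2\pi .
\]
Define
\[
s(\xi)=2\sin\frac\xi2,\qquad K(\xi,\xi')=\frac1{4\sin^2\frac{\xi+\xi'}4},\qquad b(\xi)=\frac1{2\pi}\int_0^{2\pi}K(\xi,\xi')s(\xi')\,d\xi',
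\]
and
\[
\|q\|^2=\frac1{2\pi}\int_0^{2\pi}|\hat q_k|^2\,\frac{1+b}{s}\,d\xi .
\]
The last expression does not depend on $k$. We have $b(2\pi-\xi)=b(\xi)$. For $\xi\le\pi$ the bound $K\le C(\xi+\xi')^{-2}$ gives
\begin{equation}\label{blog}
1+b(\xi)\le C\log(2\pi/\xi).
\end{equation}

Let $\mathbb G$ be the graph built along a two-sided simple random walk, as in Section~\ref{sec:trees}. For large $r$, consider the subgraph spanned by the vertices $\gamma_i(t)$ with $0\le\pm i\le r$ and $|t-X_0|\le r$. Let $j^\pm_r(q)$ be the flow of least energy in this subgraph having divergence $q(t)$ at $\gamma_0(t)$ and zero elsewhere. It is linear in $q$. It depends only on $X_0$ and the $r$ steps after, respectively before, time $0$.

\begin{lemma}\label{lem:control}
$\displaystyle\lim_{r\to\infty}\E\,\cE(j_r^\pm(q))\le2\|q\|^2$.
\end{lemma}

\begin{proof}
We construct a flow by following the walk forwards or backwards in time, keeping the charges $q$ that remain to be transported on the current seam. Introduce the real linear and quadratic forms
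\[
h_k(q)=\frac i{2\pi}\int\hat q_k\,d\xi,\qquad
\Xi_k(q)=\frac1{4\pi^2}\iint K(\xi,\xi')\,\hat q_k(\xi)\hat q_k(\xi')\,d\xi\,d\xi',
\]
and put $\Phi_k(q)=\|q\|^2+\Xi_k(q)$. The integrals converge because $|\hat q_k|\le Cs$. We need three properties.

First, use the inequality $2|\hat q_k(\xi)\hat q_k(\xi')|\le|\hat q_k(\xi)|^2s(\xi')/s(\xi)+|\hat q_k(\xi')|^2s(\xi)/s(\xi')$. It gives $|\Xi_k|\le\frac1{2\pi}\int|\hat q_k|^2b/s$, and so
\[
0\le\Phi_k(q)\le2\|q\|^2 .
\]

Second, Fourier inversion gives
\[
\tfrac12\bigl(q(k)^2+q(k+1)^2\bigr)-h_k(q)^2=\frac1{4\pi^2}\iint\Bigl(1+\cos\frac{\xi+\xi'}2\Bigr)\hat q_k(\xi)\hat q_k(\xi')\,d\xi\,d\xi' .
\]
Since $(1-\cos(\xi+\xi'))K(\xi,\xi')=1+\cos\frac{\xi+\xi'}2$, we obtain
\begin{equation}\label{corr}
\tfrac12(\Phi_{k+1}+\Phi_{k-1})(q)=\Phi_k(q)+h_k(q)^2-\tfrac12\bigl(q(k)^2+q(k+1)^2\bigr).
\end{equation}

Third, the dipole $d_k=\delta_k-\delta_{k+1}$ has transform $-is(\xi)$. The terms containing $b$ then cancel in the bilinear form associated with $\Phi_k$, leaving
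\begin{equation}\label{dip}
\Phi_k(q,d_k)=h_k(q),\qquad h_k(d_k)=4/\pi .
\end{equation}

When the walk is at $k$, send the current $\beta=\frac\pi4h_k(q)$ along the seam from height $k$ to height $k+1$. The charges become $q'=q-\beta d_k$. By \eqref{dip},
\[
h_k(q')=0,\qquad \Phi_k(q')=\Phi_k(q)-\tfrac4\pi\beta^2 .
\]
Now take a step of the walk. If this replaces a vertex of the seam, move the charge of that vertex to its replacement along the space-like edge between them. Forwards in time this happens at height $k+1$ when the walk goes up. Backwards in time it happens at height $k$ when the walk goes down.

The expected energy spent is at most $\beta^2+\frac12(q'(k)^2+q'(k+1)^2)$. By \eqref{corr} and $4/\pi>1$, this is at most the expected decrease of $\Phi$.

No edge is used twice, because between two visits to $k$ one of the seam vertices at heights $k$ and $k+1$ is replaced. Every vertex eventually leaves the seam. We therefore obtain a flow with divergence $q$ on $\gamma_0$ and expected energy at most $2\|q\|^2$. It lives on the half of $\mathbb G$ that lies after, respectively before, $\gamma_0$.

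It remains to approximate this flow by flows of finite support. Gurel-Gurevich and Nachmias \cite{GGN} proved that a local limit of uniformly rooted finite planar graphs is almost surely recurrent if its root degree has an exponential tail. The graph $\mathbb G$, rooted at a newly created vertex, is the local limit of the graphs built along $n$ steps, with the initial seam restricted to the heights that are used. Its root degree is $4$ plus two geometric variables. So $\mathbb G$ and its two halves are recurrent.

In a recurrent graph the free and wired currents agree \cite[Chapter 9]{LP}. Hence $\cE(j_r^\pm(q))$ decreases to the least energy of any flow in the half graph with the given divergence. It is bounded by the deterministic energy of the flow along $\gamma_0$, and dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:circ}
Let $\varepsilon>0$, let $m$ be sufficiently large and let $m\le\ell\le2m$. Consider a Galton--Watson forest with $\ell$ roots, up to generation $m$. On the event $L_m>0$, the associated triangulation carries a divergence-free flow $j$, supported between heights $m/4$ and $3m/4$, such that
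\[
\sum_ej_e\omega_e=1,\qquad \E[\cE(j);L_m>0]\le\varepsilon .
\]
\end{lemma}

\begin{proof}
For $\psi:\Z\to\mathbb R$ put $D\psi(t)=\frac12(\psi(t-1)-\psi(t+1))$. Then
\[
\|D\psi\|^2\le\frac1{2\pi}\int s(1+b)|\hat\psi|^2\,d\xi,
\]
and the right side is continuous on $\ell^2(\Z)$. By \eqref{blog}, $\int_0^1d\xi/(s(1+b))=\infty$. The functional $\psi\mapsto\psi(0)+\psi(1)$ is therefore unbounded with respect to this quadratic form. Finitely supported sequences with zero sum are dense in $\ell^2(\Z)$. Given $\delta>0$, we can thus fix such a sequence with
\[
\psi(0)+\psi(1)=2,\qquad\|D\psi\|^2\le\delta .
\]
By Lemma~\ref{lem:control} we can then fix $r$ with $\E\,\cE(j_r^\pm(D\psi))\le3\delta$, taking $X_0=0$.

Let $\phi$ be the tent function of height one on $[m/3,2m/3]$. Set
\[
W_k(t)=\phi(k)\psi(t-k),\qquad q_k=\tfrac12(W_{k+1}-W_{k-1}).
\]
Then $q_k$ has zero sum. It differs from $\phi(k)D\psi(\cdot-k)$ by a sequence of bounded support and size $O(1/m)$.

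Let $X_0,\dots,X_n$ be the contour walk and let $\epsilon_i=X_{i+1}-X_i$. Write $[W]_i=\sum_tW(t)\delta_{\gamma_i(t)}$. The increment of $[W_{X_i}]_i$ from time $i$ to time $i+1$ is
\[
\tfrac12[W_{X_{i+1}}-W_{X_i}]_i+\tfrac12[W_{X_{i+1}}-W_{X_i}]_{i+1}+[\overline W]_{i+1}-[\overline W]_i,
\qquad \overline W=\tfrac12(W_{X_i}+W_{X_{i+1}}).
\]
The last difference vanishes for a downward step. For an upward step to $t$ it equals $F(t)(\delta_{\gamma_{i+1}(t)}-\delta_{\gamma_i(t)})$, where $F(t)=\frac12(\phi(t-1)\psi(1)+\phi(t)\psi(0))$. The increments sum to zero. Collecting the terms on each seam gives
\begin{equation}\label{ident}
\sum_tF(t)\bigl(\delta_{\gamma_0(t)}-\delta_{\gamma_n(t)}\bigr)=\frac12\sum_i(\epsilon_i+\epsilon_{i-1})\,[q_{X_i}]_i .
\end{equation}

Let $j_i^\pm$ be the flows $j_r^\pm(q_{X_i})$ based at time $i$, and define
\[
J=\frac12\sum_i\epsilon_i\,j_i^-+\frac12\sum_i\epsilon_{i-1}\,j_i^+ .
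\]
This is a forward--backward decomposition in the manner of Lyons and Zheng \cite{LZ}. By \eqref{ident}, $J$ has sources $F(t)$ on the left side and equal sinks on the right side.

Since $j_i^-$ is determined by the steps before time $i$, the first sum is a martingale with values in the Hilbert space of flows. The second sum is a martingale for the reversed contour walk, which has the same law as $X$. For $k\ge r$, the expected number of visits to $k$ preceded by a given sequence of $r$ steps is $2\ell\,2^{-r}$. The same holds for the $r$ steps that follow a visit. Hence
\[
\E\,\cE(J)\le\frac12\,\E\sum_i\bigl(\cE(j_i^-)+\cE(j_i^+)\bigr)\le C\ell m\,(\delta+o(1))\qquad(m\to\infty),
\]
with an absolute constant $C$.

Gluing the two sides at most doubles the energy. It makes $J$ divergence-free, with $\sum_eJ_e\omega_e=\sum_tF(t)=\sum_t\phi(t)\sim m/6$. Divide by this number and take $\delta$ small.
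\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Start with $\ell\in[m,2m]$ roots. Each tree reaches generation $m$ with probability $1/(m+1)$, and if it does, its population there is geometric with mean $m+1$. So $L_m\in[m,2m]$ with probability at least some absolute constant $p>0$.

Let $f$ be the function $\min(1,4t/m,4(m-t)/m)$ of the height $t$. Then $\E\,\cE(f)\le64$. Lemmas~\ref{lem:picone} and~\ref{lem:circ} show that, on survival, the weight $w_\theta$ of this block tends to infinity in probability, uniformly in $\ell$. We can therefore fix $m$ such that
\[
\E\bigl[w_\theta;\ m\le L_m\le2m\bigr]\ge2\qquad\text{for all }\ell\in[m,2m].
\]
By \eqref{loops}, the weight of a triangulation is at least the product of the weights of consecutive blocks. Take one step from length $1$ to length $m$, then $k$ blocks, then one step back to length $1$. The Markov property gives the claim.
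\end{proof}

\subsection{Upper bounds}

For the droplet we also need to know that long slices gain almost nothing from the matter, even on exponentially unlikely events.

\begin{lemma}\label{lem:upper}
\textup{(i)} For $G\in\cC_H$ we have $w_\theta(G)\le(CV/H)^H$.

\textup{(ii)} For every $p\ge1$ and $\delta>0$ there are $M_1$ and $C_1$ such that, for all $H$,
\[
\sum_{G\in\cC_H}4^{-V}\Bigl(w_\theta(G)\,e^{-C_1(1+s_{M_1}(G))}\Bigr)^p\le e^{\delta H}.
\]
\end{lemma}

\begin{proof}
Delete the edges of the right side of $\hat G$, and eliminate all vertices not on the two sides by star--mesh transformations. For $1\le s,t<H$, let $c_{st}$ be the resulting conductance between $v_{s,0}$ and $v_{t,L_t}$. Put $c_s=\sum_tc_{st}$.

Then $w_\theta=\det\Sigma_\theta/\det\Sigma_0$, where
\[
\Sigma_\theta(\varphi)=\Sigma'(\varphi)+\sum_{s,t}c_{st}|\varphi_s-e^{i\theta}\varphi_t|^2 .
\]
The form $\Sigma'$ does not depend on $\theta$, and it dominates the Dirichlet Laplacian $\Lambda$ of a path of length $H$. For $0<\varepsilon\le1$ we have $\Sigma_\theta\le(1+\varepsilon)(\Sigma_0+D)$, with $D=\operatorname{diag}(8c_s/\varepsilon)$.

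The ratio $\det(B+D)/\det B$ decreases as the positive form $B$ increases. Also $\det(\Lambda+\varepsilon^2)\le e^{\varepsilon H}\det\Lambda$. Therefore
\begin{equation}\label{wup}
w_\theta\le(1+\varepsilon)^H\,\frac{\det(\Lambda+\varepsilon^2+D)}{\det\Lambda}\le e^{2\varepsilon H}\prod_s\bigl(1+8\varepsilon^{-3}c_s\bigr).
\end{equation}
Let $\Gamma_t=\min\{i:k_{t,i}>0\}$, so that $\Gamma_t\le L_t$. By \eqref{edges}, $v_{s,0}$ has $1+\Gamma_{s-1}$ edges besides those of the left side. Hence $c_s\le1+\Gamma_{s-1}$. Taking $\varepsilon=1$ and using the inequality of arithmetic and geometric means proves (i).

For (ii), let the variables $k_{t,i}$ be defined for all $i\ge1$. For each row $t$, list the pairs $(i,i')$ in \eqref{edges} from left to right. The $n$-th pair has $i+i'=n$, and $Y_n=i'-i$ is a simple random walk with $Y_1=-1$. Different rows are independent.

Fix $K\ge3$ and an integer $M$. Call a row \emph{bad} if $|Y_n|>n/2$ for some $n\ge M$. This has probability at most $Ce^{-M/8}$. Mark the slices that bound a bad row or have $L_t\le KM$. If row $t$ is not bad and $L_t\le KM$, then $L_{t+1}\le3KM$. So the number of marked slices satisfies
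\[
n_{\rm mark}\le2n_{\rm bad}+s_{3KM}(G)+1 .
\]

Let $\rho(t)$ be the minimum of $1$ and $M^{-1/2}$ times the distance from $t$ to the nearest marked slice. Let $\psi(i)$ equal $1$ for $i\le M$, equal $1-\log(i/M)/\log K$ for $M\le i\le KM$, and vanish for larger $i$. The function $\chi(v_{t,i})=\rho(t)\psi(i)$ vanishes on the right side and on both slices of each bad row. It equals $1$ at $v_{s,0}$ whenever $\rho(s)=1$. The Dirichlet principle gives
\[
\sum_{s:\,\rho(s)=1}c_s\le\cE(\chi).
\]

In a row that is not bad, $i$ and $i'$ are both at least $n/4$ when $n\ge M$. Thus $|\psi(i)-\psi(i')|\le4|Y_n|/(n\log K)$ for $n\ge M$, and the difference vanishes for $n<M$. Both values vanish for $n>4KM$. The function $\rho$ varies in at most $C\sqrt M\,n_{\rm mark}$ rows, each time by at most $M^{-1/2}$. Consequently
\[
\cE(\chi)\le\frac{CH}M+\frac C{\log^2K}\sum_{\text{rows}}\ \sum_{M\le n\le4KM}\frac{Y_n^2}{n^2}+CK\sqrt M\,n_{\rm mark}.
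\]

There are at most $C\sqrt M\,n_{\rm mark}$ factors in \eqref{wup} with $\rho(s)<1$. For these we use $\log(1+8\varepsilon^{-3}c_s)\le C_\varepsilon+\varepsilon\Gamma_{s-1}$. Altogether,
\[
\log w_\theta\le\sum_{t=0}^{H-1}U_t+C_{\varepsilon,K}\sqrt M\,\bigl(1+s_{3KM}(G)\bigr),
\]
where the variables
\[
U_t=2\varepsilon+\varepsilon\Gamma_t+\frac{C_\varepsilon}M+\frac{C_\varepsilon}{\log^2K}\sum_{M\le n\le4KM}\frac{Y_n^2}{n^2}+C_{\varepsilon,K}\sqrt M\,\mathbf 1_{\{\text{row $t$ is bad}\}}
\]
are independent and identically distributed.

The sum over $n$ is at most $C\log K$ times a convex combination of the variables $Y_n^2/n$, and $\E e^{aY_n^2/n}\le(1-2a)^{-1/2}$ for $0\le a<\frac12$. Choose first $\varepsilon$ small, then $K$ large, then $M$ large. Jensen's and H\"older's inequalities give $\E e^{pU_t}\le e^\delta$, which proves (ii).
\end{proof}

\section{Hausdorff and spectral dimension}\label{sec:dim}

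Theorem~\ref{thm:dim} follows once the pieces are known to have exponential tails. We use the following criterion.

\begin{lemma}\label{lem:gap}
Suppose there are $g_1>0$ and $\varepsilon>0$ such that
\[
I(g_1,1)>1,\qquad \sum_{G:\,H\le\varepsilon V}u(G)\,g_1^V<\infty .
\]
Then there is $g_c>0$ with $I(g_c,1)=1$, and $I(g,1)<\infty$ for some $g>g_c$.
\end{lemma}

\begin{proof}
Let $g_c$ be the radius of convergence of $\sum_kI(g,1)^k$. In both models $u\le C^V$, so $0<g_c<g_1$.

If $H>\varepsilon V$, at least $\varepsilon V/2$ strips are $(4/\varepsilon)$-short. By \eqref{pattern}, the contribution of these pieces to $I$ converges at the point $g(1+\eta g)^{\varepsilon/2}$ for every $g<g_c$. For $g$ close to $g_c$ this point exceeds $g_c$. The other pieces converge at $g_1$. So $I$ is analytic beyond $g_c$, and the singularity of $\sum_kI^k$ can only come from $I(g_c,1)=1$.
\end{proof}

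For scalar fields we need a lower bound on the number of spanning trees. Let $\iota(G)$ be the number of vertices with at least one child, and let $\lambda=2+\sqrt3$.

\begin{lemma}\label{lem:tau}
For $G\in\cC_H$,
\[
\tau(G)\ge(CV/H)^{-H}\,\lambda^V\Bigl(1+\frac1{2\lambda}\Bigr)^{\iota(G)} .
\]
\end{lemma}

\begin{proof}
Put $\beta=(\sqrt3-1)/2$. Then $\lambda=3+2\beta$, $(1+\beta)/\lambda=\beta$ and $(1+\beta)^2/\lambda=\frac12$. In $\hat G$, ground the right side and the slices $0$ and $H$, and give conductance $1+\beta$ to the edges of the left side. Let $\hat\Delta$ be the resulting Laplacian.

Follow the contour walk, and eliminate each ungrounded vertex $x$ when it leaves the seam. We maintain conductance $1+\beta$ on the edges of the current seam, deleting surplus edges to the ground. At the time of its elimination, $x$ is joined to its two seam neighbours $x_\pm$ and to its replacement $x'$. It may also carry chords produced by earlier eliminations.

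Delete these chords first. Without them $x$ has total conductance $\lambda$, so its effective resistance to any other vertex is at least $1/\lambda$. If a chord of conductance $\frac12$ was present, the deletion therefore divides the determinant by at least $1+1/(2\lambda)$.

Now eliminate $x$. The pivot is $\lambda$. The edges $x'x_\pm$ gain conductance $\beta$, as required, and a chord of conductance $\frac12$ appears between $x_-$ and $x_+$. If $x'$ has a child and $x_+$ is not grounded, then $x_+$ is eliminated at the very next step and carries this chord. There are $V-1$ eliminations, so
\[
\det\hat\Delta\ge\lambda^{V-1}\Bigl(1+\frac1{2\lambda}\Bigr)^{\iota(G)-2}.
\]

On the other hand, Fischer's inequality bounds $\det\hat\Delta$ by the product of two factors. One is the product of the diagonal entries on the left side, which is at most $\prod_{t<H}(4+L_t)\le(5V/H)^H$. The other is the determinant with both sides grounded. It counts the spanning forests of $G$ rooted on the glued side. Adding the edges of that side turns them into distinct spanning trees, so it is at most $\tau(G)$.
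\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We first check the hypotheses of Lemma~\ref{lem:gap}.

For the multiplet, Proposition~\ref{prop:growth} together with \eqref{ubounds} and \eqref{renewal} shows that $\sum_kI(\frac14,z)^k$ diverges for some $z<1$. Hence $I(\frac14,1)>1$, and so $I(g_1,1)>1$ for some $g_1<\frac14$. There are at most $4^V$ triangulations of volume $V$. By Lemma~\ref{lem:upper}(i), the second hypothesis holds for small $\varepsilon$.

For scalar fields put $x=(1+\frac1{2\lambda})^{-c/2}$ and $g_0=\lambda^{c/2}(1+\sqrt x)^{-2}$. The number of plane trees with $V$ edges and $k$ vertices having children is the Narayana number $\frac1V\binom Vk\binom V{k-1}\le\binom Vk^2$. Also $\sum_k\binom Vk^2x^k\le(1+\sqrt x)^{2V}$. By Lemma~\ref{lem:tau}, the second hypothesis holds for every $g_1<g_0$ when $\varepsilon$ is small.

The piece with slice lengths $(1,1)$ has $V=1$ and $\tau=2$. The two pieces with slice lengths $(1,2,1)$ have $V=3$ and $\tau=30$. Therefore
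\[
I(g_0,1)\ge g_0\,2^{-c/2}+2g_0^3\,30^{-c/2}.
\]
Both terms increase with $c$, since $\lambda>2$, $\lambda^3>30$ and $x$ decreases. At $c=4$ we have $g_0>3.93$, and the right side exceeds $1.11$. So the first hypothesis holds for $g_1$ close to $g_0$.

Now let $G_1,G_2,\dots$ be independent pieces with law $u(G)g_c^V$. Their volumes have exponential tails and take the value $1$ with positive probability. Condition on the event that some initial segment has total volume $N$. By the renewal theorem, the probability of this event has a positive limit. The concatenation of that segment has law proportional to \eqref{renewal}. The law of large numbers gives the convergence of $H/N$. The renewal theorem also shows that any fixed number of initial pieces converge in law to independent ones.

For the multiplet we must remove the factor $R$ in \eqref{renewal}. Resistances add under concatenation. So $R/N$ converges in probability to a constant $r>0$, and $R<rN/2$ has exponentially small probability. Since $R\ge1/(N+1)$ always, $rN/R\to1$ in $L^1$. The measures with and without the factor $R$ are thus asymptotically equal in total variation.

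The local limit is the concatenation of infinitely many independent pieces. Distance from the root equals height, so the strong law of large numbers shows that balls grow linearly. Hence $d_h=1$.

Finally, for $0<z<1$ and with $o$ the root,
\[
\frac{\deg o}{\sum_tz^tp(t)}=\min\Bigl\{z\,\cE(f)+(1-z)\sum_v\deg(v)f(v)^2\ :\ f(o)=1\Bigr\}.
\]
Test with a function that decreases linearly in the height and reaches zero at height $(1-z)^{-1/2}$. This bounds the minimum above by a constant times $\sqrt{1-z}$. Keeping only the terms along one infinite time-like path gives a lower bound of the same order. By \eqref{dims}, $d_s=1$.
\end{proof}

\section{The droplet}\label{sec:drop}

In this section we consider only the multiplet. A droplet of volume $n$ and duration $H$ loses a free energy $\mu H$ relative to the stalk, and pays $\pi^2n/H^2$ for its confinement. The same competition governs the trees with height dependent weights of Durhuus and \"Unel \cite{DU}. Our task is to show that the matter contributes nothing else at this order.

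\begin{lemma}\label{lem:mu}
There is $\mu>0$ such that $\bP(G)=u(G)\,4^{-V}e^{-\mu H}$ is a probability measure on $\cC$ under which $H$ has an exponential tail.
\end{lemma}

\begin{proof}
Let $e^{-\mu}$ be the radius of convergence in $z$ of $\sum_kI(\frac14,z)^k$. Then $\mu>0$ by Proposition~\ref{prop:growth}, and $\mu<\infty$ by Lemma~\ref{lem:upper}(ii).

Apply that lemma with $p=1$ and $\delta=\mu/4$. The pieces of height $H$ with $s_{M_1}\le\mu H/(4C_1)$ contribute at most $CHe^{\mu H/2}z^H$ to $I(\frac14,z)$. By \eqref{pattern}, the contribution of the remaining pieces converges at some $z>e^{-\mu}$. As in Lemma~\ref{lem:gap}, it follows that $I(\frac14,e^{-\mu})=1$.
\end{proof}

Put
\[
\kappa=\min_{h>0}\Bigl(\mu h+\frac{\pi^2}{h^2}\Bigr),
\]
the minimum being attained only at $h_*=(2\pi^2/\mu)^{1/3}$. The profile of a piece is the measure $\nu_G=V^{-1}\sum_{t\ge1}L_t\delta_{t/H}$. Let $\nu_*$ be the measure $2\sin^2(\pi x)\,dx$ on $[0,1]$. Given $\varepsilon>0$ and a continuous function $f$ on $[0,1]$, call a piece \emph{irregular} if
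\[
|HV^{-1/3}-h_*|>\varepsilon\qquad\text{or}\qquad|\nu_G(f)-\nu_*(f)|>\varepsilon .
\]

We shall use a standard estimate for sums with stretched exponential tails, in the spirit of Nagaev \cite{Nagaev}. Let $V_1,V_2,\dots$ be the volumes of independent pieces, and suppose that $Ve^{\kappa_1V^{1/3}}$ is integrable for some $\kappa_1>0$. Then for $b>0$,
\begin{equation}\label{jump}
\bP\Bigl(\sum_{i\le k}V_i\ge n,\ \max_{i\le k}V_i\le bn\Bigr)\le\exp\bigl(-\kappa_1(bn)^{-2/3}(n-Ck)\bigr).
\end{equation}
Indeed, for $a=\kappa_1(bn)^{-2/3}$ and $V\le bn$ we have $e^{aV}\le1+aVe^{\kappa_1V^{1/3}}$, and Markov's inequality applies.

\begin{lemma}\label{lem:tail}
As $n\to\infty$,
\[
\bP(V=n)=e^{-(\kappa+o(1))n^{1/3}} .
\]
The same holds for $\bP(V=n,H=H_n)$ whenever $H_n\sim h_*n^{1/3}$. For every $\varepsilon$ and $f$ there is $a>0$ such that $\bP(V=n,\ \text{irregular})\le e^{-(\kappa+a)n^{1/3}}$ for large $n$.
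\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $H=H_n$. Consider contour walks that go from $0$ to $H-1$ inside $[0,H-1]$, step up and down once, and return to $0$ inside $[0,H-1]$. Take both parts to have length $n+O(1)$, with the correct parity. Since $n\asymp H^3$, the spectral decomposition of a path shows that there are at least $C^{-1}H^{-6}(2\cos\frac\pi{H+1})^{2n}$ such walks. By \eqref{ubounds}, $u\ge y/(n+1)$. This gives the lower bounds.

\emph{Estimates without matter.} The same spectral decomposition gives
\begin{equation}\label{pure}
4^{-n}\,\#\{G\in\cC_H:V=n\}\le\cos^{2n}\frac\pi{H+2}\le e^{-\pi^2n/(H+2)^2}.
\end{equation}
Now give each step between $t-1$ and $t$ the weight $\frac12\exp(\alpha f(t/H)/(2H^2))$. The unperturbed matrix has a gap of order $H^{-2}$ below its top eigenvalue. For small $\alpha$, first order perturbation theory shows that the new top eigenvalue $\varrho$ satisfies
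\[
2H^2\log\varrho=-\pi^2+\alpha\,\nu_*(f)+O(\alpha^2)+o(1)\qquad(H\to\infty).
\]
Apply Markov's inequality with small $\alpha$ of either sign. There is $a_1>0$ such that, for large $H$,
\begin{equation}\label{pure2}
4^{-n}\,\#\{G\in\cC_H:V=n,\ |\nu_G(f)-\nu_*(f)|>\varepsilon\}\le2e^{-(\pi^2+a_1)n/H^2}.
\end{equation}

\emph{Few short strips.} Fix $A$ with $\bP(H>An^{1/3})\le e^{-2\kappa n^{1/3}}$ for large $n$. From now on we consider only $H\le An^{1/3}$. Let $\mathcal B\subset\cC_H$ consist of pieces with $V=n$ and $s_{M_1}\le\delta'n^{1/3}$. By \eqref{ubounds}, Lemma~\ref{lem:upper}(ii) and H\"older's inequality,
\[
\bP(\mathcal B)\le yH\exp\bigl(-\mu H+\delta H+C_1(1+\delta'n^{1/3})\bigr)\,\bigl(4^{-n}\#\mathcal B\bigr)^{1-1/p}.
\]
Given $\varepsilon'>0$, take $p$ large and $\delta$ small, and then $\delta'$ small. By \eqref{pure}, all the pieces with few short strips together have probability at most $e^{-(\kappa-\varepsilon')n^{1/3}}$. By \eqref{pure2} and the uniqueness of $h_*$, the parameters can also be chosen so that the irregular ones have probability at most $e^{-(\kappa+a_2)n^{1/3}}$, with $a_2>0$.

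\emph{Many short strips.} Let $\kappa'=\liminf_n\bigl(-n^{-1/3}\log\bP(V=n)\bigr)$. The lower bound shows that $0\le\kappa'\le\kappa$. With $\eta'=\eta e^{-\mu}/4$, Lemma~\ref{lem:split} gives
\[
(1+\eta')^{\delta'n^{1/3}}\,\bP\bigl(V=n,\ H\le An^{1/3},\ s_{M_1}>\delta'n^{1/3}\bigr)\le\sum_{k\le An^{1/3}+1}\bP(V_1+\dots+V_k\ge n).
\]
The right side is at most $e^{-(\kappa'-o(1))n^{1/3}}$. This is trivial if $\kappa'=0$. Otherwise it follows from \eqref{jump} with $b=1$ and $\kappa_1\uparrow\kappa'$, together with a union bound for $\max V_i>n$.

Combining the cases,
\[
\kappa'\ge\min\bigl\{\kappa-\varepsilon',\ \kappa'+\delta'\log(1+\eta')\bigr\}.
\]
This forces $\kappa'\ge\kappa-\varepsilon'$, and hence $\kappa'=\kappa$. The pieces with many short strips then have a rate strictly greater than $\kappa$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
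Take independent pieces with law $\bP$. Let $\mathcal A$ be the event that some initial segment has total height $T$ and total volume $N$. Conditionally on $\mathcal A$, its concatenation has law proportional to $Rw_\theta$, by \eqref{renewal}.

We first bound $\bP(\mathcal A)$ from below. By the renewal theorem, with probability bounded away from zero, the pieces from the second one onwards have an initial segment of height $T-\lfloor W\rfloor$. Since $V$ has finite mean, we may require in addition that this segment has volume at most $CT=o(N)$. Now ask the first piece to have height $\lfloor W\rfloor$ and the remaining volume. Lemma~\ref{lem:tail} gives
\[
\bP(\mathcal A)\ge e^{-(\kappa+o(1))N^{1/3}}.
\]

On $\mathcal A$ at most $T$ pieces are used. Let $b<1$. By \eqref{jump}, the probability that $\mathcal A$ occurs with none of them having volume above $bN$ is at most $\exp(-(\kappa b^{-2/3}-o(1))N^{1/3})$. By Lemma~\ref{lem:tail}, the probability that one of the first $T$ pieces has volume above $bN$ and is irregular is at most $\exp(-((\kappa+a)b^{1/3}-o(1))N^{1/3})$. When $b$ is close to $1$, both rates exceed $\kappa$.

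The two exceptional events therefore have conditional probability at most $e^{-a'N^{1/3}}$ for some $a'>0$. Since $1/(N+1)\le R\le T$, they remain negligible when the factor $R$ is removed.

As $b$, $\varepsilon$ and $f$ were arbitrary, one piece carries the volume $(1-o(1))N$, has height $(1+o(1))W$, and has a profile converging to $\nu_*$. The measure $\nu_*$ has the unique median $\frac12$. Centring at $t_0$ gives the theorem.
\end{proof}

\section{Conclusions}

The two-dimensional phase of causal triangulations is unstable under an arbitrarily small attractive Casimir energy. For the twisted multiplet, the dimensions $d_h=d_s=2$ of pure gravity jump to $d_h=d_s=1$ as soon as $\theta\neq0$. The droplet, whose volume grows as the cube of its duration, is present throughout the range $0<c_{\rm eff}\le3$. Its appearance therefore does not require a central charge greater than one. For small $\theta$ our proof uses a very large block size $m$, which suggests that a simulation of moderate size could still see an apparent threshold.

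For ordinary scalar fields the collapse is proved only for $c\ge4$, and we conjecture that it occurs for all $c>0$. In the random walk expansion of $(\det\Delta_0)^{-c/2}$, the closed walks that wind around the cylinder contribute a factor which, by \eqref{loops}, is at least $w_\pi^{c/4}$. The proof of Proposition~\ref{prop:growth} applies to any positive power of $w_\pi$. So this factor alone produces exponential growth for every $c>0$. What is missing is control of the contractible walks, which cancel in the multiplet but alter the local statistics of the triangulation for scalars. The same difficulty prevents us from extending Theorem~\ref{thm:drop} to scalar fields. It would be particularly interesting to know whether a single critical Ising model also collapses the geometry at sufficiently large scales.

\end{document}
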